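\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\newtheorem{rem}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\om}{\omega}
\newcommand{\won}{{\boldsymbol 1}}

\begin{document}

\title[Zerner's recurrence criterion]{A short proof of Zerner's recurrence criterion for multi-excited random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zerner showed that a multi-excited random walk on $\Z$, in a stationary and
ergodic environment of cookies which push to the right, is recurrent exactly when
the mean total drift per site is at most one, apart from one degenerate case.
We give a short, self-contained proof of this criterion and of his formula for
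the drift consumed per site, in the original generality. The two estimates behind
the theorem come from a single application of optional stopping.
\end{abstract}

\maketitle

\section{Introduction}

We begin with a special case of the theorem to be proved.

\begin{ex}
Fix $c\in[0,2]$ and pile infinitely many cookies on every integer. A walker
starts at 0. On its $i$-th visit to a site it eats the $i$-th cookie there and
makes a step $\pm1$ with mean $c\,2^{-i}$. Each pile thus holds a total drift
of $c$. If $c\le1$, the walker returns to 0 infinitely often. If $c>1$, it
escapes to $+\infty$, and the expected drift which it takes from the pile at any
$x\ge0$ is exactly 1, whatever the value of $c$. \hfill$\Box$
\end{ex}

In the general model of Zerner \cite{Z05}, which extends that of Benjamini and
Wilson \cite{BW}, an \emph{environment} is an array
\[
\om=(\om(x,i))_{x\in\Z,\,i\ge1}\in\Omega_+:=\big([1/2,1]^{\N}\big)^{\Z}.
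\]
The \emph{excited random walk} $(X_n)_{n\ge0}$ moves as follows. On its $i$-th
visit to $x$ it steps, given the past, to $x+1$ with probability $\om(x,i)$ and
otherwise to $x-1$. The pile $\om(x):=(\om(x,i))_{i\ge1}$ holds the total drift
\[
\delta^x:=\sum_{i\ge1}(2\om(x,i)-1)\in[0,\infty].
\]
The main result of \cite{Z05}, Theorem 12 there and Theorem \ref{main} below,
concerns random $\om$ for which $(\om(x))_{x\ge0}$ is stationary and ergodic.
It says that the walk consumes an expected drift of $\min\{1,\EE[\delta^0]\}$ per
site and that, with one trivial exception, it is recurrent if and only if
$\EE[\delta^0]\le1$. Cookies may have strength 1, the $\delta^x$ may be infinite,
and nothing is assumed about the negative sites.

The original proof applies optional stopping to the position minus the consumed
drift. Much of the work goes into controlling the negative half-line. The
environment there is altered to make the minimum of the walk before a passage
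time integrable, and a conditional Borel--Cantelli and density argument shows that
a transient walk consumes a negligible share of its drift there
\cite[Lemmas 2 and 6]{Z05}. Further arguments give the upper bound on the
consumption, the zero-one laws, and the critical case.

Later proofs cover only special cases of the theorem, while extending it in other
directions. Zerner \cite{Z06} treats uniformly elliptic i.i.d.\ environments on
$\Z$ and on strips. He uses an invariant law for the environment seen from the
walker, and bounds the consumption from below by stopping the walk when it leaves
a long interval. Davis and Peterson \cite{DP} adapt this method to longer jumps
and boundedly many cookies. Kozma, Orenshtein and Shinkar \cite{KOS} reprove the
criterion for identical deterministic elliptic piles, by means of Lyapunov
functions for an associated Markov chain and the zero-one law of \cite{ABO}.
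See \cite{KZ} for a survey.

We keep Zerner's idea of comparing the drift consumed with the distance
travelled, and his way of using stationarity. The simplification is to count only
the steps taken from nonnegative sites, and to stop at level $N$ or at the $j$-th
jump from 0 to $-1$, whichever comes first. Up to that time the sum of these steps
is bounded, and the negative sites never enter the computation. The upper and the
lower bound on the consumption then follow at once, in every environment
(Lemma \ref{key}). The closest precedents for this step are the stopping argument
in \cite[Section 4]{Z06} and the deletion of negative excursions in
\cite[Section 2.1]{DP}, where it gives the upper bound. The numbers of left jumps
from the sites, familiar from the branching process approach \cite{BS}, also
settle the zero-one law and the critical case in a few lines each. We construct
the walk from arrows, as in \cite{HS,ABO}. The proofs quote nothing beyond basic
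martingale theory and Kolmogorov's zero-one law.

Section \ref{prelim} contains the construction. Section \ref{det} proves two
lemmas for a fixed environment, and Section \ref{random} deduces the theorem.

\section{Notation and Preliminaries}\label{prelim}

Fix $\om\in\Omega_+$. Under $P_\om$ let the \emph{arrows} $a(x,i)\in\{-1,1\}$,
$x\in\Z$, $i\ge1$, be independent with $P_\om[a(x,i)=1]=\om(x,i)$, and write
$a(x):=(a(x,i))_{i\ge1}$. Define the walk started at $y\in\Z$ by
\[
X_0:=y,\qquad X_{n+1}:=X_n+a\big(X_n,\#\{m\le n\mid X_m=X_n\}\big).
\]
No arrow is read twice, so this is the excited random walk in $\om$. The starting
point is 0 unless we say otherwise. Put $T_k:=\inf\{n\ge0\mid X_n=k\}$ and, for
$n\le\infty$,
\[
D_n^x:=\sum_{i=1}^{\#\{m<n\,\mid\,X_m=x\}}(2\om(x,i)-1),
\qquad D_n^+:=\sum_{x\ge0}D_n^x .
\]
Thus $D^x_n\le\delta^x$ is the drift consumed at $x$ before time $n$.

Let $Z^x$ be the walk which starts at $x$ and follows the arrows in the same way,
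except that a left arrow at $x$ is used up by a step from $x$ to $x$. Let
$J^x\le\infty$ be the number of such steps. Both $Z^x$ and $J^x$ are functions of
$(a(z))_{z\ge x}$ alone.

\begin{lemma}\label{local}
For every $\om\in\Omega_+$ and every starting point $y$, the following holds
$P_\om$-a.s. First, $\limsup_n X_n=\infty$. Second, for each $x\ge y$ the walk
$(X_n)_n$, observed only while it is in $[x,\infty)$, is $Z^x$. In particular,
$J^x$ is the total number of its jumps from $x$ to $x-1$.
\end{lemma}

\begin{proof}
For $k\ge y$ the submartingale $(X_{n\wedge T_k})_n$ is bounded above and hence
converges a.s. Its steps before $T_k$ have size 1, so $T_k<\infty$ a.s. This proves
the first claim. Consequently the walk reaches $x$, and it comes back to $x$ after
each jump to $x-1$. While it is to the left of $x$ it reads no arrow in
$[x,\infty)$. This proves the second claim.
\end{proof}

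\section{Drift and Escape in Deterministic Environments}\label{det}

The next lemma is the heart of the proof.

\begin{lemma}\label{key}
For all $\om\in\Omega_+$ and all integers $N,j\ge1$,
\[
N\,P_\om[J^0<j]-j\ \le\ E_\om\big[D^+_{T_N}\big]\ \le\ N .
\]
\end{lemma}

\begin{proof}
Let $J_n$ be the number of jumps from 0 to $-1$ among the first $n$ steps. The
steps taken from nonnegative sites add up to
\[
Y_n:=\sum_{m<n}\won\{X_m\ge0\}\,(X_{m+1}-X_m)=\max\{X_n,0\}-J_n ,
\]
as one sees by comparing increments. Given $X_0,\dots,X_n$, the mean of
$Y_{n+1}-Y_n$ is $D^+_{n+1}-D^+_n$. Hence $Y_n-D_n^+$ is a martingale. Stop it at
\[
\tau:=T_N\wedge\inf\{n\mid J_n=j\},
\]
which is a.s.\ finite by Lemma \ref{local}. We get
$E_\om[D^+_{n\wedge\tau}]=E_\om[Y_{n\wedge\tau}]$. Since $D^+_n$ is nondecreasing
and $-j\le Y_{n\wedge\tau}\le N$, letting $n\to\infty$ gives
\[
E_\om[D^+_\tau]=E_\om[Y_\tau].
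\]
On $\{J^0<j\}$ we have $\tau=T_N$ and $Y_\tau\ge N-j$. Therefore
\[
N\,P_\om[J^0<j]-j\ \le\ E_\om[D^+_\tau]\ \le\ N .
\]
The lower bound of the lemma follows because $\tau\le T_N$. The upper bound
follows by monotone convergence, because $\tau\uparrow T_N$ as $j\to\infty$.
\end{proof}

The critical case $\EE[\delta^0]=1$ needs one more fact. It plays the role of
\cite[Lemma 8]{Z05}.

\begin{lemma}\label{escape}
If $P_\om[J^2<\infty]>0$, then $P_\om[X_n>0\text{ for all }n\ge1]>0$.
\end{lemma}

\begin{proof}
Choose a finite $j$ with $P_\om[J^2=j]>0$. Since $J^2$ is independent of $a(0)$
and $a(1)$, the event
\[
\{J^2=j,\ a(0,1)=1,\ a(1,1)=\dots=a(1,j+1)=1\}
\]
has probability at least $2^{-j-2}P_\om[J^2=j]>0$. On this event the walk first
steps to 1. Before any return to 0 it arrives at 1 at most $j+1$ times, once
from 0 and at most $j$ times from 2. Each time it reads a right arrow, so it never
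returns to 0.
\end{proof}

\section{The Criterion in Random Environments}\label{random}

From now on $\om$ has a law $\PP$, with expectation $\EE$, under which
$(\om(x))_{x\ge0}$ is stationary and ergodic. Let $P$ be the joint law of
environment and arrows, obtained by averaging $P_\om$ over $\PP$, and let $E$ be
its expectation. The sequence $(\om(x),a(x))_{x\ge0}$ is stationary under $P$.

As in \cite{Z05}, the walk is called \emph{recurrent} if, $P$-a.s.\ and from every
starting point $y\in\Z$, it visits each $x\ge0$ infinitely often. It is called
\emph{transient} if, $P$-a.s.\ and from every starting point, it visits each
$x\ge0$ only finitely often.

\begin{prop}\label{dich}
Either $P$-a.s.\ $J^x=\infty$ for all $x\ge0$, and the walk is recurrent, or
$P$-a.s.\ $J^x<\infty$ for all $x\ge0$, and the walk is transient.
\end{prop}

\begin{proof}
Let $x\ge0$. Since $\limsup_nX_n=\infty$, a walk which jumps infinitely often from
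$x$ to $x-1$ also jumps infinitely often from $x+1$ to $x$. Thus
$\{J^x=\infty\}\subseteq\{J^{x+1}=\infty\}$ a.s. By stationarity these events have
the same probability, so all of them agree a.s.\ with
\[
A:=\{J^x=\infty\text{ for infinitely many }x\ge0\}.
\]
For fixed $\om$ this is a tail event of the independent sequence $(a(x))_{x\ge0}$,
so $P_\om[A]\in\{0,1\}$. Moreover, $P_\om[A]$ is a shift-invariant function of
$(\om(x))_{x\ge0}$ and hence $\PP$-a.s.\ constant. Therefore $P[A]\in\{0,1\}$.

Now start the walk at any $y\in\Z$. By Lemma \ref{local} it jumps $J^x$ times from
$x$ to $x-1$ for each $x\ge\max\{y,0\}$. If $P[A]=0$, these numbers are finite, and
$\limsup_nX_n=\infty$ forces $X_n\to\infty$. If $P[A]=1$, the walk visits each
$x\ge\max\{y,0\}$ infinitely often. In this case every $a(x)$ with $x\ge0$ contains
infinitely many left arrows, so infinitely many visits to $x$ entail infinitely
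many visits to $x-1$. Hence all $x\ge0$ are visited infinitely often.
\end{proof}

\begin{theorem}[{Zerner \cite[Theorem 12]{Z05}}]\label{main}
Let $(\om(x))_{x\ge0}$ be stationary and ergodic under $\PP$. Then the walk
started at $0$ satisfies
\begin{equation}\label{eaten}
E[D^x_\infty]=\min\{1,\EE[\delta^0]\}\qquad\text{for all }x\ge0 .
\end{equation}
If in addition
\begin{equation}\label{nondeg}
\PP[\om(0)=(1,1/2,1/2,\ldots)]<1,
\end{equation}
then the walk is recurrent if $\EE[\delta^0]\le1$ and transient if
$\EE[\delta^0]>1$.
\end{theorem}

\begin{proof}
Let $x\ge0$ and $k\ge1$. By Lemma \ref{local}, $D^x_{T_{x+k}}$ is the drift which
$Z^x$ consumes at $x$ before it reaches $x+k$. This is the same function of
$(\om(x+z),a(x+z))_{z\ge0}$ for every $x$. So $d_k:=E[D^x_{T_{x+k}}]$ does not
depend on $x$, and neither does its increasing limit $d:=E[D^x_\infty]$. Hence
\[
\frac1N E\big[D^+_{T_N}\big]=\frac1N\sum_{x=0}^{N-1}E\big[D^x_{T_N}\big]
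=\frac{d_1+\dots+d_N}{N}\ \longrightarrow\ d\qquad(N\to\infty).
\]
Average Lemma \ref{key} over $\om$, divide by $N$, and let first $N$ and then $j$
tend to infinity. The result is
\begin{equation}\label{both}
P[J^0<\infty]\ \le\ d\ \le\ 1 .
\end{equation}

Consider the two cases of Proposition \ref{dich}. If the walk is recurrent, then
$D^0_\infty=\delta^0$ a.s., so $\EE[\delta^0]=d\le1$. If it is transient, then
(\ref{both}) and $D^0_\infty\le\delta^0$ give $1=d\le\EE[\delta^0]$. In both cases
(\ref{eaten}) holds. We also see that $\EE[\delta^0]>1$ implies transience.

Finally, suppose that the walk is transient and $\EE[\delta^0]\le1$. We show that
(\ref{nondeg}) fails. By the previous paragraph $E[D^0_\infty]=\EE[\delta^0]=1$,
and so $D^0_\infty=\delta^0$ a.s. By Lemma \ref{escape}, for $\PP$-a.e.\ $\om$ the
walk has positive $P_\om$-probability of visiting 0 only once, in which case
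$D^0_\infty=2\om(0,1)-1$. Since $\delta^0$ depends only on $\om$, it follows that
\[
\delta^0=2\om(0,1)-1\le1\qquad\PP\text{-a.s.}
\]
The equality shows that $\om(0,i)=1/2$ for all $i\ge2$. The inequality and
$\EE[\delta^0]=1$ show that $\om(0,1)=1$. Thus $\om(0)=(1,1/2,1/2,\ldots)$
$\PP$-a.s.
\end{proof}

\begin{rem}
As noted in \cite{Z05}, condition (\ref{nondeg}) cannot be dropped. In the
excluded environment $\delta^0=1$, but the walk only ever steps to the right.
\hfill$\Box$
\end{rem}

\begin{thebibliography}{9}

\bibitem{ABO} G.~Amir, N.~Berger and T.~Orenshtein.
Zero-one law for directional transience of one dimensional excited random walks.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{52} (2016), 47--57.

\bibitem{BS} A.-L.~Basdevant and A.~Singh.
On the speed of a cookie random walk.
\emph{Probab. Theory Related Fields} \textbf{141} (2008), 625--645.

\bibitem{BW} I.~Benjamini and D.~B.~Wilson.
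Excited random walk.
\emph{Electron. Comm. Probab.} \textbf{8} (2003), 86--92.

\bibitem{DP} B.~Davis and J.~Peterson.
Excited random walks with non-nearest neighbor steps.
arXiv:1504.05124 (2015).

\bibitem{HS} M.~Holmes and T.~S.~Salisbury.
A combinatorial result with applications to self-interacting random walks.
\emph{J. Combin. Theory Ser. A} \textbf{119} (2012), 460--475.

\bibitem{KZ} E.~Kosygina and M.~P.~W.~Zerner.
Excited random walks: results, methods, open problems.
\emph{Bull. Inst. Math. Acad. Sin. (N.S.)} \textbf{8} (2013), 105--157.

\bibitem{KOS} G.~Kozma, T.~Orenshtein and I.~Shinkar.
Excited random walk with periodic cookies.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{52} (2016), 1023--1049.

\bibitem{Z05} M.~P.~W.~Zerner.
Multi-excited random walks on integers.
\emph{Probab. Theory Related Fields} \textbf{133} (2005), 98--122.
arXiv:math/0403060.

\bibitem{Z06} M.~P.~W.~Zerner.
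Recurrence and transience of excited random walks on $\Z^d$ and strips.
\emph{Electron. Comm. Probab.} \textbf{11} (2006), 118--128.

\end{thebibliography}

\end{document}
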